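# A no-go theorem for polytropic stars without symmetry in Palatini gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polytropic bodies are studied, with no assumption of symmetry, in Palatini theories whose Lagrangian is an analytic function of the symmetrized Ricci tensor. It is shown that if the Lagrangian has a quadratic term and $\Gamma>3/2$, the curvature can be bounded only when the entire surface is in free fall. For $\Gamma\ge5/3$ this is needed even for square-integrable curvature. Static stars of any shape, rotating stars with moderate frame dragging, and everlasting irrotational oscillations are thereby excluded. A necessary and sufficient condition for regular static stars is obtained, and the exceptional theories which escape for every $\Gamma$ are identified.

---

Cosmic acceleration and the singularities of General Relativity (GR) have both encouraged the study of other theories of gravity. Those based on the Palatini variation are attractive because they can reduce to GR in vacuum and add no propagating fields [1]. They differ from GR only inside matter, so the boundary of a star is a natural place to test them.

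We consider the Ricci-based theories [2], with action ($c=G=1$)

$$S=\frac1{16\pi}\int d^4x\sqrt{-g}\,f(\mathsf R)+S_M(g_{\mu\nu},\psi).\tag{1}$$

Here $\mathsf R$ is the matrix $g^{\mu\alpha}R_{(\alpha\nu)}$, built from an independent torsion-free connection, and $f$ is a scalar function of it. This class contains Palatini $f(R)$ gravity, $f(R,R_{(\mu\nu)}R^{(\mu\nu)})$ gravity and Eddington-inspired Born–Infeld (EiBI) gravity [3]. Writing $\mathsf F=\partial f/\partial\mathsf R$ and $\mathsf T=(T^\mu{}_\nu)$, the field equations are

$$\mathsf F\mathsf R-\tfrac12f\,\mathsf 1=8\pi\mathsf T,\qquad\nabla_\sigma\big(\sqrt{-g}\,\mathsf F^{\mu\nu}\big)=0.\tag{2}$$

A tilde will mark quantities built from the Levi-Civita connection of $g_{\mu\nu}$.

Barausse, Sotiriou and Miller [4, 5] showed that static spherical polytropes with $3/2<\Gamma<2$ have a surface curvature singularity for generic $f(R)$. They suggested that adding $R_{\mu\nu}R^{\mu\nu}$ might remove it. Pani and Sotiriou [6] found the singularity for static spheres with $\Gamma>3/2$ in EiBI gravity. Pani, Sotiriou and Vernieri [7] showed, to next-to-leading order in a derivative expansion, that theories with auxiliary fields are generically sensitive to sharp density changes. Others have questioned the polytropic description near the surface [8–10]. Olmo and Rubiera-Garcia [11] argued that a distributional matching cures the problem for $\Gamma<2$ in $f(R)$ gravity, and left the other Ricci-based theories open.

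The exact results just quoted all concern static spheres in particular theories. In this paper we drop both the symmetry and the time independence, and treat the class (1) without truncating the field equations. We first obtain a local obstruction, then apply it to stationary and to evolving stars, and finally show that it is sharp.

We begin with the algebraic part of (2). Let $\mathsf R=\Lambda\mathsf 1$ be a vacuum root near which $f$ is analytic. With $\delta\mathsf R=\mathsf R-\Lambda\mathsf 1$,

$$f=f_0+F_0\,{\rm tr}\,\delta\mathsf R+c_1({\rm tr}\,\delta\mathsf R)^2+c_2\,{\rm tr}(\delta\mathsf R^2)+\dots,\qquad F_0>0.\tag{3}$$

The linearization of the first of equations (2) multiplies the traceless part of $\delta\mathsf R$ by $F_0+2\Lambda c_2$ and its trace part by $2\Lambda(4c_1+c_2)-F_0$. We assume that neither factor vanishes, which is automatic if $\Lambda=0$. Then $\mathsf R$ is an analytic function of $\mathsf T$ near $\mathsf T=0$. The second equation makes the connection the Levi-Civita connection of a metric $h$, so that [2]

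$$h=F_0^{-1}(\det\mathsf F)^{1/2}\,g\,\mathsf F^{-1},\qquad R_{\mu\nu}[h]=g_{\mu\alpha}\mathsf R^\alpha{}_\nu(\mathsf T).\tag{4}$$

In vacuum $h=g$. For a perfect fluid, isotropy in the rest frame gives

$$h_{\mu\nu}=(1+A)\,g_{\mu\nu}+B\,u_\mu u_\nu,\tag{5}$$

where $A$ and $B$ are analytic in $(\rho,p)$ and vanish at the origin.

We take the polytropic equation of state (EOS) $p=\kappa\rho_0^\Gamma$, $\rho=\rho_0+np$, where $n=1/(\Gamma-1)>0$. The convenient variable is $H=\ln[(\rho+p)/\rho_0]$, in terms of which

$$\rho_0=\left[\frac{e^H-1}{(n+1)\kappa}\right]^n,\qquad p=\rho_0\,\frac{e^H-1}{n+1}.$$

Thus $A$ and $B$ are convergent power series in $H^n$ and $H$. Unless both vanish identically, in which case we put $s=\infty$, they have a leading term

$$(A,B)=(\alpha,\beta)H^s+o(H^s),\qquad(\alpha,\beta)\ne(0,0),\quad s>0,\tag{6}$$

and this expansion can be differentiated. Everything below is governed by the exponent $s$.

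To first order,

$$\delta\mathsf F=2c_1({\rm tr}\,\delta\mathsf R)\mathsf 1+2c_2\,\delta\mathsf R,\qquad h-g=F_0^{-1}g\left(\tfrac12{\rm tr}\,\delta\mathsf F\;\mathsf 1-\delta\mathsf F\right).$$

The second relation is invertible. For dust, both the trace and the traceless part of $\delta\mathsf R$ are non-zero, so $\delta\mathsf F$ vanishes only if $c_1=c_2=0$. Therefore *every theory with a quadratic term has $s=n$, and $s<2$ is then equivalent to $\Gamma>3/2$.* For $\Lambda=0$ and $F_0=1$ one finds $h-g\simeq16\pi\rho\,(c_1g-c_2\,u\otimes u)$.

We must say what is meant by a solution. The density is continuous, the body is the open set $\mathcal B=\{\rho>0\}$, and its surface is $\Sigma=\partial\mathcal B$. No smoothness of $\Sigma$ is assumed for now. The metric $g$ is $C^1$, and is $C^2$ away from $\Sigma$. The density is $C^1$ in $\mathcal B$, and $u^\mu$ extends to a $C^1$ field near $\overline{\mathcal B}$. Equation (4) holds, in the sense of distributions, in vacuum and in the part of $\mathcal B$ near $\Sigma$. Only when $s=1$ do we also need it to hold across $\Sigma$.

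Inside $\mathcal B$, the Euler and continuity equations combine into

$$H_{,\mu}=-a_\mu+n^{-1}(1-e^{-H})\,\theta\,u_\mu,\tag{7}$$

where $a_\mu=u^\nu\widetilde\nabla_\nu u_\mu$ and $\theta=\widetilde\nabla_\mu u^\mu$. We set $H=0$ outside $\mathcal B$.

Suppose now that $s<2$ and that $a\neq0$ at some point $x_0\in\Sigma$. Choose coordinates $(y,x^i)$ centred at $x_0$, with $dy=-a$ there. In a small box $|y|\le\delta$, $|x|\le\delta'$, equation (7) gives $\frac12\le\partial_yH\le2$ wherever $H>0$. Along each $y$-line, therefore, $H$ keeps increasing once it is positive.

Since points of $\mathcal B$ accumulate at $x_0$, continuity gives $H(\delta,0)\ge\delta/2$. Reducing $\delta'$, we have $H\ge\delta/4$ on the top face of the box. We also have $H=0$ on the bottom face, since otherwise $H(0,x)\ge\delta/2$, which is impossible for small $x$.

It follows that $(H,x^i)$ can be used as integration variables for $0<H<\delta/4$. The function $y(H,x)$ is uniformly Lipschitz in $H$, so it extends continuously to $H=0$, and $\Sigma$ is the graph of $y(0,x)$. The layer $0<H<\varepsilon$ has volume $O(\varepsilon)$. The volume element is $dV=dH\,d\mu$, where $d\mu=\sqrt{-g}\,d^3x/\partial_yH$ has a continuous positive limit on $\Sigma$.

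Let $C^\lambda{}_{\mu\nu}$ be the difference between the connections of $h$ and $g$. Then

$$R_{\mu\nu}[h]-\widetilde R_{\mu\nu}=\widetilde\nabla_\lambda C^\lambda{}_{\mu\nu}-\widetilde\nabla_\nu C^\lambda{}_{\lambda\mu}+C^\lambda{}_{\lambda\sigma}C^\sigma{}_{\mu\nu}-C^\lambda{}_{\nu\sigma}C^\sigma{}_{\lambda\mu}.\tag{8}$$

Put $S_{\mu\nu}=\alpha g_{\mu\nu}+\beta u_\mu u_\nu$. Derivatives of $u$ contribute only $O(H^s)$ to $C$, so (5) and (6) give, uniformly in the box,

$$C^\lambda{}_{\mu\nu}=\tfrac s2H^{s-1}\left(H_{,\mu}S^\lambda{}_\nu+H_{,\nu}S^\lambda{}_\mu-H^{,\lambda}S_{\mu\nu}\right)+o(H^{s-1}).$$

Using $H_{,\mu}=-a_\mu+O(H)$, $S_{\mu\nu}a^\nu=\alpha a_\mu$ and $S^\mu{}_\mu=4\alpha-\beta$, we obtain

$$H_{,\lambda}C^\lambda{}_{\mu\nu}-H_{,\nu}C^\lambda{}_{\lambda\mu}=-\tfrac s2H^{s-1}Z_{\mu\nu}+o(H^{s-1}),\tag{9}$$

$$Z_{\mu\nu}=a^2(\alpha g_{\mu\nu}+\beta u_\mu u_\nu)+(2\alpha-\beta)a_\mu a_\nu .$$

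The contractions $Z^\mu{}_\mu=2(3\alpha-\beta)a^2$ and $Z_{\mu\nu}u^\mu u^\nu=(\beta-\alpha)a^2$ cannot both vanish. Let $\chi\ge0$ be a smooth cut-off supported in the box, with $\chi(x_0)>0$. Taking $t^{\mu\nu}$ to be either $\chi g^{\mu\nu}$ or $\chi u^\mu u^\nu$, we can then arrange that

$$\mathcal Z\equiv\int_\Sigma Z_{\mu\nu}t^{\mu\nu}d\mu\neq0.$$

Consider first $s\ne1$. Take a smooth function $\varphi\ge0$, not identically zero, supported in $(\frac12,1)$. Multiply (8) by $t^{\mu\nu}\varphi(H/\varepsilon)$ and integrate by parts. By (4), $R_{\mu\nu}[h]$ is bounded and contributes $O(\varepsilon)$. Derivatives of $t^{\mu\nu}$ contribute $O(\varepsilon^s)$, and the quadratic terms contribute $O(\varepsilon^{2s-1})$. All three are $o(\varepsilon^{s-1})$ because $0<s<2$. In the remaining term the derivative falls on $\varphi$, and (9) yields

$$\int\left(R_{\mu\nu}[h]-\widetilde R_{\mu\nu}\right)t^{\mu\nu}\varphi(H/\varepsilon)\,dV=\tfrac s2\,\mathcal Z\,\varepsilon^{s-1}\int_0^\infty w^{s-1}\varphi'(w)\,dw+o(\varepsilon^{s-1}).\tag{10}$$

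Equivalently,

$$\int\widetilde R_{\mu\nu}t^{\mu\nu}\varphi(H/\varepsilon)\,dV=\tfrac12s(s-1)\,\mathcal Z\,\varepsilon^{s-1}\int_0^\infty w^{s-2}\varphi(w)\,dw+o(\varepsilon^{s-1}).\tag{11}$$

If $\widetilde R_{\mu\nu}t^{\mu\nu}$ were in $L^q$ with $1\le q<\infty$, Hölder's inequality would make the left-hand side $o(\varepsilon^{1-1/q})$. This contradicts (11) whenever $q(2-s)\ge1$.

For $s=1$, take instead $\varphi(0)=1$, with $\varphi(w)=0$ for $w\ge1$. Now $C$ is bounded and vanishes in vacuum, and $\varphi(H/\varepsilon)$ is Lipschitz. If $\widetilde R_{\mu\nu}t^{\mu\nu}$ is an integrable function, mollification justifies the same integration by parts, and (10) still holds. Its right-hand side tends to $-\mathcal Z/2$. Its left-hand side tends to zero, because the integrand vanishes almost everywhere outside the layer $0<H<\varepsilon$. This is again a contradiction.

Defining $q_*=1/(2-s)$ for $1<s<2$ and $q_*=1$ for $s\le1$, we have proved the following.

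**Theorem 1.** *Let $s<2$. If $\widetilde R$ and $\widetilde R_{\mu\nu}u^\mu u^\nu$ are in $L^{q_*}$ near a point of $\Sigma$, then $a_\mu=0$ at that point. In particular, a body with locally bounded Ricci curvature has its whole surface in free fall.*

In a theory with a quadratic term this covers every $\Gamma>3/2$. There $q_*=(\Gamma-1)/(2\Gamma-3)$ for $\Gamma<2$, which equals 2 for the monatomic or degenerate gas, $\Gamma=5/3$. The curvature at an accelerated surface of such a gas is not even square integrable.

Equation (11) says that $\widetilde R_{\mu\nu}\simeq\frac12s(s-1)H^{s-2}Z_{\mu\nu}$ on average. For a static sphere of mass $m$ and radius $r_{\rm out}$, the surface acceleration is proportional to $3m-\Lambda r_{\rm out}^3$. Unless this vanishes we recover the singularity of [4], whose divergent term contains the same factor. For EiBI gravity, the trace of our expression reproduces the coefficient found in [6] for $3/2<\Gamma<2$. Note also that for $s\neq1$ the test function is supported strictly inside the body, so no junction condition can alter the conclusion.

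We next ask whether a stationary star can have a freely falling surface. Let $\xi=\partial_t$ be a Killing vector preserving the fluid, and take $\Lambda=0$. Let $D$ be the component of the vacuum region at $t=0$ which extends to infinity. We call the body *isolated* if:

- $\overline D$ consists of a compact set and one asymptotically flat end, and $\partial D\subset\Sigma$;
- $\xi$ is timelike on $\overline D$;
- $N\equiv\sqrt{-g_{tt}}=1-m/r+o(1/r)$, with $m>0$.

The congruence $e=\xi/N$ has acceleration $d\ln N$ and has no expansion or shear. Denoting its vorticity by $w_{\mu\nu}$, the Raychaudhuri equation [12] in $D$ reads

$$\widetilde\Box\ln N=\widetilde R_{\mu\nu}e^\mu e^\nu-w_{\mu\nu}w^{\mu\nu}\le0.\tag{12}$$

On time-independent functions $\widetilde\Box$ is elliptic, with locally bounded coefficients on $\overline D$. Since $N\to1$ at infinity and $N<1$ somewhere, $N$ attains a minimum $N_{\min}$ on $\overline D$. By the strong maximum principle, $N>N_{\min}$ throughout $D$.

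Hopf's boundary point lemma [13, Lemma 3.4] then gives $dN\neq0$ at any point of $\partial D$ where $N=N_{\min}$ and which is touched by a ball contained in $D$. If the fluid at that point is at rest, $u=e$, its acceleration is $d\ln N\ne0$ and Theorem 1 applies. It remains to find such a point.

Suppose first that the body is static, meaning $u=e$, and has finitely many components. By (7), $H+\ln N$ is constant on each component, so $N$ takes finitely many values on $\partial D$. The set $K\subset\partial D$ on which $N=N_{\min}$ is therefore separated from the rest of $\partial D$. The largest coordinate ball in $D$ centred at a point sufficiently near $K$ touches $\partial D$ in $K$. This supplies the required point, however irregular the surface may be.

Suppose instead that the body is connected and axisymmetric, with $u=u^t(\partial_t+\Omega\,\partial_\phi)$. Assume that $\partial D$ meets the axis at a pole near which it is a $C^2$ surface. The acceleration is $a=-d\ln u^t+u^tu_\phi\,d\Omega$. For uniform rotation put $J=0$. For a rotation law $u^tu_\phi=J'(\Omega)$, normalize $J$ to vanish at the pole. In both cases (7) shows that $H-\ln u^t+J$ is constant.

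On $\Sigma$ we therefore have $1/u^t=N_{\rm pole}\,e^{-J}$. Introducing the frame-dragging frequency $\omega=-g_{t\phi}/g_{\phi\phi}$, the normalization of $u$ becomes

$$N^2=N_{\rm pole}^2\,e^{-2J}+g_{\phi\phi}\,\Omega\,(\Omega-2\omega)\qquad\text{on }\Sigma.\tag{13}$$

If $J\le0$ and $\Omega(\Omega-2\omega)\ge0$ on $\Sigma$, then $N_{\rm pole}=N_{\min}$. The fluid at the pole is at rest, so the pole is the required point.

**Theorem 2.** *Let $s<2$ and $\Lambda=0$. The Ricci tensor of an isolated body cannot be locally bounded, or even locally in $L^{q_*}$, if the body is either*

*(a) static, with finitely many components of any shape; or*

*(b) rotating as above, with $J\le0$ and $\Omega(\Omega-2\omega)\ge0$ on its surface.*

The condition $J\le0$ holds for uniform rotation and for the commonly used law $u^tu_\phi=b^2(\Omega_c-\Omega)$ [14]. The second condition is $\omega/\Omega\le1/2$, and it does not require slow rotation. To see its size, recall that a slowly rotating star with moment of inertia $I$ has $\omega/\Omega=2I/r_{\rm out}^3$ at the surface [15]. This is $0.16$ for $I=0.4\,mr_{\rm out}^2$ and $m/r_{\rm out}=0.2$.

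Inequality (12) also holds for $\Lambda>0$. The theorem extends to that case if $D$ is replaced by a bounded vacuum region around the star, on whose outer boundary $N$ is everywhere greater than $N_{\min}$.

We now allow arbitrary time dependence and any $\Lambda$. In GR, sufficiently smooth fluid bodies are known to have freely falling boundaries, and in spherical symmetry this limits their lifetime [16]; see also [17] for the Euler equations. Ordinary stars in GR avoid this because their surfaces accelerate. Theorem 1 removes that possibility.

Assume that $s<2$, that $g$ and $u$ are $C^2$, and that $\Sigma$ is a $C^1$ hypersurface with vacuum on one side. By (7), $|u^\mu H_{,\mu}|$ is locally bounded by a multiple of $H$. Flow lines therefore neither enter nor leave $\mathcal B$, and $u$ is tangent to $\Sigma$. By Theorem 1, the flow lines in $\Sigma$ are geodesics.

The right-hand side of (7) is now $C^1$ up to $\Sigma$. On $\Sigma$ we have $H=0$ and $dH=0$, so differentiating (7) there gives

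$$-\widetilde\nabla_\mu a_\nu=\widetilde\nabla_\mu\widetilde\nabla_\nu H=\zeta\,n_\mu n_\nu,\qquad\zeta\ge0,\tag{14}$$

where $n_\mu$ is the unit normal. The Hessian has this form because it is symmetric and annihilates vectors tangent to $\Sigma$. The sign of $\zeta$ follows from $H>0$ inside.

Along a flow line in $\Sigma$, use a parallel orthonormal frame orthogonal to $u$. Let $\Theta$ be the matrix of $\widetilde\nabla_\nu u_\mu$ in this frame, and $E$ that of the tidal tensor $\widetilde R_{\mu\alpha\nu\beta}u^\alpha u^\beta$. With a dot denoting the derivative in proper time $\tau$, the Ricci identity and (14) give

$$\dot\Theta+Q=-E,\qquad Q\equiv\Theta^2+\zeta\,\mathbf n\mathbf n^{T}.\tag{15}$$

The antisymmetric part of (15) is linear and homogeneous in the vorticity. If the vorticity vanishes at one point of the line, it therefore vanishes all along it. Then $\Theta$ is symmetric, $Q\ge0$ and ${\rm tr}\,Q\ge\theta^2/3$. Continuity from the vacuum side gives ${\rm tr}\,E=-\Lambda$, so

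$$\dot\theta=\Lambda-{\rm tr}\,Q\le\Lambda-\theta^2/3.\tag{16}$$

If $\Lambda<0$, or if $\Lambda\ge0$ and $\theta<-\sqrt{3\Lambda}$ at some instant, (16) drives $\theta$ to $-\infty$ in finite proper time. For $\Lambda=0$ this takes at most $3/|\theta|$.

A future-complete line must thus have $\Lambda\ge0$ and $\theta\ge-\sqrt{3\Lambda}$. Integrating (16) then gives $\int_0^\tau{\rm tr}\,Q\le\Lambda\tau+{\rm const}$. In the operator norm $\|\Theta\|^2\le{\rm tr}\,Q$, so $\Theta$ is bounded along some sequence of times tending to infinity. Integrating (15) up to these times, and using $\|Q\|\le{\rm tr}\,Q$, we find

$$\liminf_{\tau\to\infty}\left\|\frac1\tau\int_0^\tau E\,d\tau'\right\|\le\Lambda.\tag{17}$$

Finally, if $\Lambda=0$ and the line is complete in both directions, the same argument and its time reverse give $\theta\equiv0$. Hence $Q\equiv0$, $\Theta\equiv0$ and $E\equiv0$.

**Theorem 3.** *Let $s<2$, let $g$ and $u$ be $C^2$, and let $\Sigma$ be a $C^1$ hypersurface bounding the vacuum. Suppose that the vorticity vanishes at one point of $\Sigma$. The flow line through that point is a geodesic, and it can be future complete only if $\Lambda\geq0$ and (17) holds. If $\Lambda=0$ and $E\ne0$ at that point, the spacetime is timelike geodesically incomplete.*

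Static polytropes in GR have this regularity and are complete, so the obstruction comes from the gravity theory. With $\Lambda=0$, Theorem 3 excludes everlasting regular oscillations of an irrotational star, radial or not, provided that one surface element feels a tidal field. It applies equally to the members of an irrotational binary.

For a spherical body with $m>0$, the radial eigenvalue of $E$ is $-2m/r^3-\Lambda/3$. By (17), a regular surface can remain forever within a radius $r_{\max}$ only if $\Lambda r_{\max}^3\ge3m$.

It remains to show that the thresholds cannot be improved. Take $\Lambda=0$, normalize $F_0=1$, and suppose that $s>1$ and $\Gamma>4/3$. We use the known mapping of the field equations to those of GR [2, 18]. From (2) and (4), $h$ satisfies Einstein's equations for a perfect fluid with

$$\hat\rho=\frac{\rho+\Xi}{\sqrt{\det\mathsf F}},\qquad\hat p=\frac{p-\Xi}{\sqrt{\det\mathsf F}},\qquad\Xi=\frac{{\rm tr}(\mathsf F\mathsf R)-f}{16\pi}.\tag{18}$$

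Conversely, a solution of these Einstein equations gives a solution of (2). The stress-energy tensor of the original fluid is then conserved, by the diffeomorphism invariance of (1).

Equations (4)–(6) imply $\mathsf F-\mathsf 1=O(H^s)$. Since $16\pi\,d\Xi={\rm tr}(\mathsf R\,d\mathsf F)$ and $\mathsf R=O(H^n)$, we have $\Xi=O(H^{n+s})$. Hence

$$\hat\rho=\rho\,[1+O(H^s)],\qquad\hat p=p\,[1+O(H^{s-1})],$$

and these expansions can be differentiated. At low density $\hat p(\hat\rho)$ is thus an increasing EOS. Its enthalpy variable $\hat H=\int d\hat p/(\hat\rho+\hat p)$ satisfies $d\hat H/dH\to1$ and $d^2\hat H/dH^2=O(1/H)$.

For such an EOS, each small central density gives a static spherical solution with a regular centre. The fluid either ends at a finite radius, with a Schwarzschild exterior, or extends to all radii [19].

The second possibility is excluded by the argument of Ramming and Rein [20], which runs as follows. With $\hat m(r)$ the mass function, the equilibrium equation gives $d\hat H/dr\le-\hat m/r^2$. If $\hat H>0$ at all radii, integration gives $\hat H\ge\hat m/r$. The density decreases outwards, so $\hat m\ge{\rm const}\;r^3\hat H^n$ and therefore $\hat H^{1-n}\ge{\rm const}\;r^2$. This is impossible for $n\le1$, because $\hat H$ is bounded. For $1<n<3$ it contradicts the bound $\hat H\ge\hat m(1)/r$, valid for $r\geq1$.

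We therefore have a star of finite radius. Since $\hat\rho$ and $\hat p$ are continuous, $h$ is $C^2$ when proper distance is used as the radial coordinate. Moreover $\hat H$ is $C^2$ up to the surface, where it has a simple zero.

The physical metric is obtained by dividing $h_{tt}$ by $1+A-B$ and the spatial components by $1+A$. It is $C^1$, and at depth $d$ below the surface its second derivatives are $O(1)+O(d^{s-2})$. Combining this with Theorem 2 gives the following.

**Theorem 4.** *Let $\Lambda=0$ and $\Gamma>4/3$. An isolated static polytropic star with bounded curvature exists if and only if $s\ge2$. For $1<s<2$ there are static stars whose curvature is locally in $L^q$ for every $q<q_*$, so the exponent in Theorems 1 and 2 is optimal.*

This also explains the finding of [11]. For $3/2<\Gamma<2$ the curvature of these stars is integrable and has no delta function on $\Sigma$, but it is nevertheless unbounded.

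We can now identify the theories which escape for every polytrope. Expand $(A,B)$ in monomials $\rho^jp^k$, each of which behaves as $H^{(j+k)n+k}$. If only terms with $k\ge2$ occur, then $s>2$ for every $\Gamma$. Otherwise, select the smallest $k$ which occurs, and then the smallest $j$ accompanying it. For small enough $n$ this term dominates all the others, and its exponent is less than 2. Thus *a theory has $s\geq2$ for every $\Gamma$ if and only if $A$ and $B$ are divisible by $p^2$.*

No nonlinear analytic $f(R)$ has this property. There $B=0$, while $A=F/F_0-1$ is a non-zero function of $T=3p-\rho$. If $A$ vanishes to order $j$ at $T=0$, then $s=jn$ and Theorems 1–3 apply for all $\Gamma>1+j/2$.

The larger class (1) does contain exceptions, for example

$$f=R+c\left(R_{(\mu\nu)}R^{(\mu\nu)}-R^2\right)^3.\tag{19}$$

The bracket vanishes on the value which $\mathsf R$ takes for dust in GR, so that value also solves (2), with $\mathsf F=\mathsf 1$. For a perfect fluid the bracket is therefore divisible by $p$, and $\mathsf F-\mathsf 1$ is divisible by $p^2$. The theory differs from GR, since the bracket is $6(8\pi)^2p(\rho-p)$ at lowest order. Yet by Theorem 4 it has static stars of bounded curvature for every $\Gamma>4/3$.

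Our results have some limitations. They assume a polytropic EOS down to zero density, and so do not settle the physical objections raised in [8–10]. We have not excluded rotating stars with $\omega>\Omega/2$ somewhere on the surface, or evolving stars with vorticity at every surface point. By Theorem 1, however, such a star could be regular only if all of its surface were in free fall. Theories involving the antisymmetric part of the Ricci tensor, or a coupling of matter to the connection, lie outside our analysis.

In conclusion, the singularity found in [4] is not a product of spherical symmetry or of equilibrium, and adding $R_{(\mu\nu)}R^{(\mu\nu)}$ to the action does not remove it. In every theory of the class considered here which has a quadratic term, a polytrope with $\Gamma>3/2$ cannot have both bounded curvature and a surface supported by pressure.
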